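\documentclass[oneside,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sL}{\mathsf L}
\newcommand{\cL}{\mathcal L}
\newcommand{\bA}{\mathbf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\defit}[1]{\textsf{#1}}

\title{Holomorphic eta quotients and betweenness monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study factorizations in the monoid $H_\infty$ of holomorphic eta quotients of all levels.
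It was recently asked whether every finite nonempty set of integers greater than one is a set of lengths in $H_\infty$.
We show that this is so, even if the number of factorizations of each length is prescribed and the level may involve only two given primes.
The proof embeds a class of combinatorial monoids, defined by triangle inequalities, into $H_\infty$ in such a way that a distinguished element acquires no new divisors at any level.
Its main ingredient is a family of rigid eta quotients of prime power level whose orders can be approximately prescribed at finitely many cusps.
\end{abstract}

\maketitle

\section{Introduction}

An \defit{eta quotient} is a finite product $f(z)=\prod_{d\ge 1}\eta(dz)^{X_d}$, where $\eta$ is the Dedekind eta function and the $X_d$ are integers.
Its \defit{level} is the least common multiple of the $d$ with $X_d\neq 0$, and its \defit{weight} is $\frac12\sum_d X_d$.
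It is \defit{holomorphic} if it has no pole at any cusp.
Holomorphic eta quotients are among the most explicit modular forms; see \cite{Koehler,Ono}.
Under multiplication they form a monoid $H_\infty$, which is the union of the submonoids $H_N$ of those whose level divides $N$.

Two problems arise in such a monoid: to describe the irreducible elements, and to describe how other elements are built from them.
The first has been studied by Mersmann \cite{Mersmann} and Bhattacharya \cite{Bha17,Bha19}.
In particular, as conjectured by Zagier, each weight contains only finitely many irreducible holomorphic eta quotients up to rescaling.
We are concerned with the second problem.
Its basic invariant is the \defit{set of lengths} $\sL_\infty(f)$, consisting of all $k$ such that $f$ is a product of $k$ irreducible elements of $H_\infty$.

For fixed $N$, the orders at the cusps make $H_N$ a Krull monoid, so that its factorizations are governed by zero-sum sequences over a class group \cite{GHK}.
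In that setting there are strong realization results.
Kainrath \cite{Kainrath} showed that every finite nonempty subset of $\N_{\ge2}$ is a set of lengths in every Krull monoid with infinite class group and prime divisors in all classes.
However, factorizations in $H_\infty$ cannot be read off at a fixed level.
The monoid $H_1$ is factorial, and yet
\[
\eta(z)^r=\frac{\eta(z)^r}{\eta(rz)}\cdot\eta(rz)
\]
is a product of holomorphic eta quotients for every prime $r$.
The recent preprint \cite{HEQ} shows that the powers of every nonunit of $H_\infty$ have arbitrarily large elasticities, and deduces that no homomorphism from $H_\infty$ to a Krull monoid preserves sets of lengths.
It also contains realization results, among them a family of symmetric sets of lengths \cite[Corollary 6.3]{HEQ}.
It leaves open the question whether every finite nonempty subset of $\N_{\ge 2}$ has the form $\sL_\infty(f)$.

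Our main result answers this question in a strong form.

\begin{theorem}\label{t:main}
Let $p$ and $q$ be distinct primes, and let $\ell_1,\ldots,\ell_s\ge2$ be integers, not necessarily distinct, with $s\ge1$.
There exist $N=p^\alpha q^\beta$ and $f\in H_N$ with the following properties.
\begin{enumerate}
\item Up to order, $f$ has exactly $s$ factorizations in $H_\infty$, and their lengths are $\ell_1,\ldots,\ell_s$.
\item Every divisor of $f$ in $H_\infty$ belongs to $H_N$.
\end{enumerate}
\end{theorem}

This determines the system of sets of lengths of $H_\infty$.

\begin{corollary}\label{c:system}
Let $H$ be $H_\infty$, or the monoid of holomorphic eta quotients whose levels involve only primes from a given set of at least two primes.
Then
\[
\cL(H)=\{\{0\},\{1\}\}\cup\{\,L\subseteq\N_{\ge2}: L\text{ is finite and nonempty}\,\}.
\]
In particular, the set of distances of $H$ is $\N$, and every rational number $\ge1$ is the elasticity of an element of $H$.
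\end{corollary}

We prove Theorem \ref{t:main} by passing to a combinatorial model.
Let $E$ be a finite nonempty set and let $T$ be a set of triples $(i,k,j)$ of distinct elements of $E$; we think of $k$ as lying between $i$ and $j$.
The \defit{betweenness monoid} of $(E,T)$ is the additive monoid
\[
\bA(E,T)\coloneqq\{\,x\in\N_0^E : x_k\le x_i+x_j\text{ for all }(i,k,j)\in T\,\}.
\]
It contains the constant function $\one$.

\begin{theorem}\label{t:embedding}
Let $p$ and $q$ be distinct primes.
For every $(E,T)$ there exist $N=p^\alpha q^\beta$ and an injective homomorphism $\theta\colon\bA(E,T)\to H_N$ whose image contains all divisors of $\theta(\one)$ in $H_\infty$.
\end{theorem}

The orders of an eta quotient of level $p^\alpha q^\beta$ can be arranged as a function on $\Z^2$.
We construct such a function that is supported on finitely many columns and rows.
There is a column for each element of $E$, and a divisor must take all of it or none of it.
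There is a row for each triple, and it imposes the corresponding inequality at its crossings with the columns.

In Section \ref{s:background} we fix notation.
Section \ref{s:orders} translates divisibility into inequalities between functions on $\Z^S$, and gives a criterion that excludes new primes from the levels of divisors.
The columns and rows are constructed in Section \ref{s:wires}.
Section \ref{s:betweenness}, which is purely combinatorial, realizes prescribed lengths in betweenness monoids.
The results above are proved in Section \ref{s:tie-in}.

\section{Background and Notation}\label{s:background}

For integers $a$, $b$ we write $[a,b]=\{\,x\in\Z: a\le x\le b\,\}$.
The indicator function of a point $b$ is $\delta_b$.
Inequalities between functions are meant pointwise.

\subsection*{Monoids and factorizations}
All monoids in this paper are commutative and cancellative, and their only unit is the identity.
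An \defit{atom} is a nonunit that is not a product of two nonunits.
A \defit{factorization} of $a$ is a multiset of atoms with product $a$, and its \defit{length} is the number of its terms.
The set of these lengths is $\sL(a)$, and $\cL(H)=\{\,\sL(a):a\in H\,\}$.
The \defit{elasticity} of a nonunit $a$ is $\sup\sL(a)/\min\sL(a)$.
The \defit{set of distances} of $H$ consists of the differences between consecutive elements of the sets in $\cL(H)$.
We use the same words for monoids written additively.
Our general reference is \cite{GHK}.

\begin{lemma}\label{l:transfer}
Let $\theta\colon A\to H$ be an injective homomorphism, and let $a\in A$ be such that every divisor of $\theta(a)$ lies in $\theta(A)$.
Then $\theta$ induces a length-preserving bijection between the factorizations of $a$ and those of $\theta(a)$.
\end{lemma}

\begin{proof}
If $b$ divides $a$, then every expression of $\theta(b)$ as a product consists of divisors of $\theta(a)$.
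It is therefore the image of a unique expression of $b$ as a product.
In particular $b$ is an atom if and only if $\theta(b)$ is one, and the claim follows.
\end{proof}

\subsection*{Eta quotients}
An eta quotient determines its exponents, and we identify it with the finitely supported family $X=(X_d)_{d\in\N}$.
For such a family, even one with real entries, put
\[
\varphi_X(t)\coloneqq\sum_{d}X_d\,\frac{\gcd(d,t)^2}{d}\qquad(t\in\N).
\]
Suppose that the level of an eta quotient $f$ divides $N$, and that $t$ divides $N$.
By Ligozat's formula \cite[Theorem 1.65]{Ono}, the order of $f$ at a cusp of $\Gamma_0(N)$ with denominator $t$ is a positive multiple of $\varphi_f(t)$; see also \cite[Chapter 2]{Koehler}.
Since $\varphi_f(t)=\varphi_f(\gcd(t,N))$ for all $t\in\N$, we have
\[
H_\infty=\{\,f:\varphi_f\ge0\,\},
\]
and $g$ divides $f$ in $H_\infty$ if and only if $0\le\varphi_g\le\varphi_f$.
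Nothing else about modular forms is needed for the results in the introduction.
For a finite set $S$ of primes, let $H_S\subseteq H_\infty$ consist of the elements whose level has no prime factor outside $S$.

\section{Order functions}\label{s:orders}

The matrix expressing orders in terms of exponents is a tensor product, over the primes, of matrices with tridiagonal inverses.
This is well known and is a basic tool in \cite{Bha17,Bha19}.
We use a translation-invariant form of it.
For a prime $p$ and a function $y$ on $\Z$, let
\[
K_p(b)\coloneqq\frac{p^{-|b|}}{p^2-1},\qquad (D_py)(b)\coloneqq(p^2+1)y(b)-p\,y(b-1)-p\,y(b+1).
\]
Then $D_pK_p=\delta_0$ and $\sum_bK_p(b)=(p-1)^{-2}$.
For a finite set $S$ of primes, let $K_S(b)=\prod_{p\in S}K_p(b_p)$ for $b\in\Z^S$, and let $D_S$ be the product of the operators $D_p$, each acting in its own coordinate.
For every finitely supported real function $X$ on $\Z^S$ we have
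\begin{equation}\label{e:inverse}
D_S(K_S*X)=X=K_S*D_SX,\qquad \sum_b(K_S*X)(b)=\prod_{p\in S}(p-1)^{-2}\sum_bX(b).
\end{equation}
Let $\Phi_S$ be the group of finitely supported functions $\Z^S\to\Z$, and put
\[
\Lambda_S\coloneqq K_S*\Phi_S,\qquad \Lambda_S^+\coloneqq\{\,u\in\Lambda_S:u\ge0\,\}.
\]
By \eqref{e:inverse} we have $\Phi_S\subseteq\Lambda_S$.
We abbreviate $\Lambda_{\{p\}}$ to $\Lambda_p$.

For $b\in\N_0^S$ write $n(b)=\prod_{p\in S}p^{b_p}$.
A family $X$ supported on the numbers $n(b)$ can be viewed as a function on $\Z^S$ supported in $\N_0^S$.
Its \defit{order function} is $v_X\coloneqq K_S*X$.
The identity $2\min(a,b)-a=b-|a-b|$ gives
\begin{equation}\label{e:order}
\varphi_X\bigl(t\,n(b)\bigr)=c(b)\,v_X(b),\qquad c(b)\coloneqq n(b)\prod_{p\in S}(p^2-1),
\end{equation}
whenever $b\in\N_0^S$ and $t$ has no prime factor in $S$.
Replacing the negative coordinates of a point $b\in\Z^S$ by $0$ multiplies $v_X(b)$ by a positive factor that does not depend on $X$.
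Hence $\varphi_X\ge0$ if and only if $v_X\ge0$.
In particular, $f\mapsto v_f$ identifies $H_S$ with the monoid of those $u\in\Lambda_S^+$ for which $D_Su$ is supported in $\N_0^S$.

\begin{lemma}\label{l:basic}\leavevmode
\begin{enumerate}
\item If $X$ is a finitely supported real family with $\varphi_X\ge0$, then $\sum_dX_d\ge0$, with equality only if $X=0$.
\item Every element of $\Lambda_S^+$ is a sum of atoms.
\item Every finitely supported element of $\Lambda_S$ is integer-valued.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $S$ to contain all relevant primes, and apply \eqref{e:inverse} to $v_X\ge0$.

(2) By \eqref{e:inverse}, the map $u\mapsto\sum_b(D_Su)(b)$ is a homomorphism $\Lambda_S^+\to\N_0$ that vanishes only at $0$.

(3) Identify finitely supported rational functions on $\Z^S$ with Laurent polynomials.
Then $D_S$ is multiplication by a primitive polynomial, and Gauss's lemma applies.
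\end{proof}

\subsection{Columns and rows}
For $S=\{p,q\}$ we write points of $\Z^S$ as $(b,c)$, with $b$ belonging to $p$.
Then $\Lambda_S=\Lambda_p\otimes\Lambda_q$, where $(y'\otimes y)(b,c)=y'(b)y(c)$.

\begin{lemma}\label{l:lines}
Let $S=\{p,q\}$ and let $B$, $C\subseteq\Z$ be finite.
If $u\in\Lambda_S$ vanishes at all $(b,c)$ with $b\notin B$ and $c\notin C$, then
\[
u=\sum_{b\in B}\delta_b\otimes y_b+\sum_{c\in C}y'_c\otimes\delta_c\qquad\text{with $y_b\in\Lambda_q$ and $y'_c\in\Lambda_p$.}
\]
\end{lemma}

\begin{proof}
Choose $n\ge1$ such that $D_Su$ is supported in $[-n,n]^2$ and $B\cup C\subseteq[1-n,n-1]$.
Let $\Lambda_p'$ be the finitely generated group of all $y\in\Lambda_p$ with $D_py$ supported in $[-n,n]$.
Such a function is a geometric progression for $b\ge n$ and for $b\le -n$.
By Lemma \ref{l:basic}(3), the kernel $\Phi_p'$ of the map
\[
\Lambda_p'\to\Q^2,\qquad y\mapsto\bigl(y(-n),y(n)\bigr),
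\]
therefore consists of the integer-valued functions supported in $[1-n,n-1]$.
The image is free abelian, so $\Lambda_p'=\Phi_p'\oplus\Psi_p$ for a subgroup $\Psi_p$ on which this map is injective.
Decompose $\Lambda'_q$ in the same way, and write $u=u_0+u_1+u_2+u_3$ with summands in $\Phi_p'\otimes\Phi_q'$, $\Psi_p\otimes\Phi_q'$, $\Phi_p'\otimes\Psi_q$, and $\Psi_p\otimes\Psi_q$, respectively.

The functions $u$, $u_0$, $u_1$, $u_2$ vanish at the four points $(\pm n,\pm n)$.
Evaluation at these points is injective on $\Psi_p\otimes\Psi_q$, so $u_3=0$.
Next, write $u_1=\sum_c\psi_c\otimes\delta_c$ with $\psi_c\in\Psi_p$.
Since $\psi_c(\pm n)=u(\pm n,c)$, we have $\psi_c=0$ for $c\notin C$.
Thus $u_1$ has the required form, and by symmetry so does $u_2$.
Finally, $u_0\in\Phi_S$ is then supported on the given columns and rows, and can be absorbed into the other terms.
\end{proof}

\subsection{New primes}
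A divisor of $f\in H_S$ need not lie in $H_S$.
The next lemma extracts from any such divisor an obstruction that does lie in $\Lambda_S$.
The passage from $h$ to $g$ in its proof, which deletes the new primes, is a standard way of lowering the level; compare \cite{Bha17}.

\begin{lemma}\label{l:newprimes}
Let $f\in H_S$, and suppose that some divisor of $f$ in $H_\infty$ does not belong to $H_S$.
Then there exist a divisor $g\in H_S$ of $f$ and a nonzero $y\in\Lambda_S$ such that $|y|\le\frac23v_f$, and such that $y(b)=0$ whenever $v_g(b)\in\{0,v_f(b)\}$.
\end{lemma}

\begin{proof}
Let $h\notin H_S$ be a divisor of $f$.
Write $h(z)=\prod_dh_d(dz)$, where $d$ runs over the integers without prime factors in $S$, and the $h_d$ are eta quotients whose levels involve only primes in $S$.
Put $y_d=v_{h_d}\in\Lambda_S$ and $g=\prod_dh_d$.
Let $d_0>1$ be the largest index with $h_{d_0}\ne1$, and put $y=y_{d_0}$.
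By the remark following \eqref{e:order}, it suffices to verify all assertions at points $b\in\N_0^S$.

Fix such a point, and let $Y$ be the real family $(y_d(b))_d$.
If $t$ has no prime factor in $S$, then $\varphi_h(t\,n(b))=c(b)\varphi_Y(t)$ and $\varphi_f(t\,n(b))=c(b)v_f(b)$.
As $\varphi_Y(t)$ does not depend on the powers of primes of $S$ in $t$, we obtain
\begin{equation}\label{e:osc}
0\le\varphi_Y(t)\le v_f(b)\qquad\text{for all }t\in\N.
\end{equation}
Apply Lemma \ref{l:basic}(1) to $Y$ and to $v_f(b)\delta_1-Y$.
This shows that $v_g(b)=\sum_dy_d(b)$ satisfies $0\le v_g(b)\le v_f(b)$, and that equality on either side forces $y(b)=0$.

It remains to bound $y$.
Let $\mu$ be the M\"obius function.
Checking one prime at a time, we see that $\sum_{e\mid d_0}\mu(d_0/e)\gcd(d,e)^2$ equals $d_0^2\prod_{r\mid d_0}(1-r^{-2})$ if $d_0$ divides $d$, and vanishes otherwise.
Here $r$ runs over primes.
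By maximality of $d_0$,
\[
\sum_{e\mid d_0}\mu(d_0/e)\,\varphi_Y(e)=y(b)\,d_0\prod_{r\mid d_0}(1-r^{-2}).
\]
Let $\nu\ge1$ be the number of prime factors of $d_0$.
The left side has $2^{\nu-1}$ coefficients equal to $1$ and as many equal to $-1$, so by \eqref{e:osc} its absolute value is at most $2^{\nu-1}v_f(b)$.
On the right side,
\[
d_0\prod_{r\mid d_0}(1-r^{-2})\ge\prod_{r\mid d_0}(r-r^{-1})\ge\tfrac32\cdot2^{\nu-1}.
\]
Hence $|y(b)|\le\frac23v_f(b)$.
\end{proof}

\section{Wires}\label{s:wires}

In this section $p$ is a fixed prime, and we write $K=K_p$ and $D=D_p$.
For a finite set $J\subseteq\Z$, the notation $y\equiv_Jy'$ means that $y-y'$ is integer-valued and supported in $J$.

\begin{definition}
A \defit{wire with terminals $J$} is a nonzero function $w\in\Lambda_p$ with $0\le w<1$ and the following property: if $y\in\Lambda_p$ satisfies $0\le y\le w$ outside $J$, then $y\equiv_J0$ or $y\equiv_Jw$.
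\end{definition}

Thus a wire remains indecomposable even when all conditions at its terminals are dropped.
We show that the values at the terminals can be chosen almost freely.
Reduced modulo $\Z$, the elements of $\Lambda_p$ are homoclinic points of an expansive algebraic dynamical system.
The approximation of a periodic solution in Step 2 below is the usual specification argument in that setting, as in Lind--Schmidt \cite{LS}, but we need no results from there.

We use the following \emph{maximum principle}.
Suppose that $Dh=0$ at the interior points of a discrete interval.
Since $2p<p^2+1$, the function $h$ attains neither a positive maximum nor a negative minimum at an interior point.
In particular, if $0\le h\le\gamma$, or $|h|\le\gamma$, at both endpoints, then the same holds on the whole interval.

\begin{proposition}[Wire Lemma]\label{p:wire}
Let $k\ge0$ and $\varepsilon>0$.
There exists $M\in\N$ with the following property.
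If $J=\{b_1,\ldots,b_k\}$ consists of integers at mutual distances at least $M$, and if $\varepsilon\le\alpha_j\le1-\varepsilon$ for $j\in[1,k]$, then there is a wire $w$ with terminals $J$ such that $|w(b_j)-\alpha_j|<\varepsilon$ for all $j$.
\end{proposition}

\begin{proof}
A wire with terminals $J$ is also a wire with any subset of $J$ as terminals, because two numbers in the range $0\le x<1$ that differ by an integer are equal.
We may therefore assume $k\ge1$.

\smallskip
\emph{Step 1: a periodic pattern.}
Choose $r\in\N$ with $K(r)<\varepsilon/8$, and then $M>r$ with $kp^{2r-M}<\varepsilon/8$.
Put
\[
y_0=\sum_{j=1}^k\lfloor\alpha_j/K(r)\rfloor\,K(\,\cdot-b_j-r)\in\Lambda_p.
\]
At $b_j$, the $j$th term differs from $\alpha_j$ by less than $K(r)$, and each other term is at most $p^{2r-M}$.
So $|y_0(b_j)-\alpha_j|<\varepsilon/4$.
Since $y_0$ tends to $0$ in both directions, after a translation we can choose $P$ such that $J\subseteq[2,P-1]$ and $|y_0(0)|,|y_0(P)|<\varepsilon/4$.

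Let $m$ be the determinant of the tridiagonal matrix of size $P-1$ with diagonal entries $p^2+1$ and adjacent entries $-p$.
The matrix is positive definite and is congruent to the identity modulo $p$.
So $m$ is a positive integer prime to $p$.
For each $y\in\Lambda_p$ there is thus a unique function
\[
\tilde y\colon[-P,P]\to\tfrac1m\Z
\]
that vanishes at $-P$, $0$, and $P$, and satisfies $D\tilde y=Dy$ at all other points of $[-P,P]$.
The map $y\mapsto\tilde y$ is additive.
Because $p$ is invertible modulo $m$, induction along the interval gives the following.
\begin{itemize}
\item[$(*)$] If $z\colon[0,P]\to\frac1m\Z$ is integral at $0$ and $1$, and $Dz$ is integral on $[1,P-1]$, then $z$ is integer-valued.
\end{itemize}

By the maximum principle, $|\tilde y_0(b_j)-\alpha_j|<\varepsilon/2$, and in particular $0<\tilde y_0(b_j)<1$.
Define $s\colon\Z\to\frac1m\Z$ by $0\le s<1$ and the following congruences modulo $\Z$:
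\[
s(b)\equiv\tilde y_0(b)\quad(b\in[0,P]),\qquad s(-b)\equiv-s(b),\qquad s(b+2P)\equiv s(b).
\]
Then $s$ vanishes at the multiples of $P$, and $Ds$ is integer-valued on all of $\Z$.
Since $s(b_j)=\tilde y_0(b_j)$ is not an integer, $(*)$ shows $s(1)\ne0$.
Consequently $s(1)+s(-1)=1$.
Fix $\gamma>0$ with
\[
\gamma<\varepsilon/2\qquad\text{and}\qquad(p+1)^2\gamma<1/m.
\]

\emph{Step 2: truncation.}
Let $s_R$ agree with $s$ on $[-R,R]$ and vanish elsewhere.
Then $Ds_R$ is integral except possibly at $\pm R$ and $\pm(R+1)$.
Rounding up pointwise, put
\[
w_0\coloneqq K*\lceil Ds_R\rceil=s_R+K*\bigl(\lceil Ds_R\rceil-Ds_R\bigr)\in\Lambda_p^+.
\]
The function $\lceil Ds_R\rceil-Ds_R$ lies between $0$ and $1$ and is supported on those four points.
We may therefore fix $R>P$ so large that $s\le w_0\le s+\gamma$ on $[-P,P]$.

\smallskip
\emph{Step 3: two states.}
Call $y\in\Lambda_p$ \emph{admissible} if $0\le y\le w_0$ on $[-P,P]\setminus J$.
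We claim that for admissible $y$ there exist $x(y)\in\{0,1\}$ and an integer-valued function $z$ supported in $J$ such that
\begin{equation}\label{e:state}
\tilde y(1)=x(y)s(1)\qquad\text{and}\qquad0\le y-z-x(y)s\le\gamma\quad\text{on }[0,P].
\end{equation}

Indeed, $0\le y\le\gamma$ at $-P$, $0$, and $P$.
By the maximum principle, $h\coloneqq y-\tilde y$ satisfies $0\le h\le\gamma$ on $[-P,P]$.
Outside $J$ we thus have $-\gamma\le\tilde y\le s+\gamma$.
As $\tilde y$ and $s$ take values in $\frac1m\Z$, this implies
\begin{equation}\label{e:squeeze}
0\le\tilde y\le s\qquad\text{on }[-P,P]\setminus J.
\end{equation}
The number $Dh(0)$ lies in $\frac1m\Z$ and has absolute value at most $(p+1)^2\gamma$, so it is zero.
Hence $-p\bigl(\tilde y(1)+\tilde y(-1)\bigr)=Dy(0)$ is an integer.
Since $p$ is prime to $m$, the sum $\tilde y(1)+\tilde y(-1)$ is an integer as well.
Comparing \eqref{e:squeeze} with $s(1)+s(-1)=1$, we find that $\tilde y(1)=x(y)s(1)$ with $x(y)\in\{0,1\}$.
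By $(*)$, the function $z\coloneqq\tilde y-x(y)s$ is integer-valued on $[0,P]$, and by \eqref{e:squeeze} it vanishes outside $J$.
This proves the claim.

The first equation in \eqref{e:state} shows that $x$ is additive on admissible functions whose sum is admissible.
Moreover $x(w_0)=1$, because $|\tilde w_0(1)-s(1)|\le\gamma$.

\smallskip
\emph{Step 4: the wire.}
Write $w_0$ as a sum of atoms of $\Lambda_p^+$.
All of them are admissible, and exactly one of them, say $w$, has $x(w)=1$.
On $[0,P]$ we have $0\le w\le s+\gamma<1$.
So the function $z$ in \eqref{e:state} is zero for $w$, and
\[
s\le w\le s+\gamma\qquad\text{on }[0,P].
\]
In particular $|w(b_j)-\alpha_j|<\varepsilon$.
If $w(b)\ge1$ for some $b\in\Z$, then $\delta_b$ divides the atom $w$ in $\Lambda_p^+$, so $w=\delta_b$.
This contradicts $0<w(1)<1$.
Hence $0\le w<1$.

Finally, let $y\in\Lambda_p$ satisfy $0\le y\le w$ outside $J$.
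Then $y$ and $w-y$ are admissible, and $x(y)+x(w-y)=1$.
Interchanging them if necessary, assume $x(y)=0$, and take $z$ as in \eqref{e:state}.
At each terminal,
\[
0\le(y-z)(b_j)\le\gamma<1/m\le s(b_j)\le w(b_j).
\]
Thus $0\le y-z\le w$ everywhere.
Since $w$ is an atom of $\Lambda_p^+$, it follows that $y-z\in\{0,w\}$.
\end{proof}

Wires will serve as the columns of our construction.
The rows are simpler: each consists of two distant translates of $K$, which is the order function of $\eta$.

\begin{lemma}\label{l:row}
Suppose that $p$ is odd.
Let $B$ be a finite nonempty set of integers at mutual distances at least $3$.
Put $\lambda=K(\,\cdot-a)$ and $\lambda'=K(\,\cdot-a')$, where $\min B-a$ and $a'-\max B$ are sufficiently large.
Then the following statements hold for all $y\in\Lambda_p$.
\begin{enumerate}
\item If $0\le y\le\lambda+\lambda'$ outside $B$, then $y\equiv_B\xi\lambda+\xi'\lambda'$ with $\xi,\xi'\in\{0,1\}$.
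\item If $|y|\le\frac23(\lambda+\lambda')$ outside $B$, then $y\equiv_B0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma=\lambda+\lambda'$, and assume only that $|y|\le\sigma$ outside $B$.
We write $o(1)$ for quantities that tend to $0$, uniformly in $y$, as $\min B-a$ and $a'-\max B$ tend to infinity.

Let $b\in B$.
Then $y=o(1)$ at $b\pm1$ and $b\pm2$.
Since $Dy(b+1)$ and $Dy(b)$ are integers, both $p\,y(b)$ and $(p^2+1)y(b)$ lie in $\Z+o(1)$.
Hence so does $y(b)$.
After subtracting an integer-valued function supported in $B$, we may assume that $y=o(1)$ on $B$.
Then $Dy$, being integer-valued, vanishes at all points within distance $1$ of $B$.

Now let $b\notin\{a,a'\}$ have distance at least $2$ from $B$.
Using $D\sigma(b)=0$ and $p\ge3$, we get
\[
|Dy(b)|\le2(p^2+1)\sigma(b)\le\frac{2(p^2+1)}{p(p^2-1)}+o(1)\le\frac56+o(1).
\]
So $Dy$ is supported in $\{a,a'\}$, and $y=\xi\lambda+\xi'\lambda'$ with $\xi,\xi'\in\Z$.
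With $\epsilon=p^{a-a'}$ we have
\[
\frac{y(a)}{\sigma(a)}=\frac{\xi+\epsilon\xi'}{1+\epsilon},\qquad\frac{y(a')}{\sigma(a')}=\frac{\xi'+\epsilon\xi}{1+\epsilon}.
\]
Both ratios have absolute value at most $1$, so $\max(|\xi|,|\xi'|)\le(1+\epsilon)/(1-\epsilon)<2$.
The ratios are therefore $\xi+o(1)$ and $\xi'+o(1)$, and both statements follow.
\end{proof}

\section{Betweenness monoids}\label{s:betweenness}

Call a subset $I\subseteq E$ \defit{convex} if $i,j\in I$ and $(i,k,j)\in T$ imply $k\in I$.
Call it a \defit{half-space} if both $I$ and $E\setminus I$ are convex.
The indicator function of $I$ lies in $\bA(E,T)$ if and only if $E\setminus I$ is convex.
Hence the divisors of $\one$ in $\bA(E,T)$ are the indicator functions of the half-spaces, and the factorizations of $\one$ are certain partitions of $E$ into half-spaces.

Prescribing factorizations by mutually transversal partitions is a familiar device in realization theorems; compare \cite{Frisch,Kainrath}.
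What matters here is that relations among three elements suffice to exclude all other factorizations.

\begin{proposition}\label{p:grid}
Let $s\ge1$ and $\ell_1,\ldots,\ell_s\ge2$.
Let $E=[1,\ell_1]\times\cdots\times[1,\ell_s]$, and let $T$ consist of the triples $(i,k,j)$ of distinct points such that $k_\nu\in\{i_\nu,j_\nu\}$ for every $\nu\in[1,s]$.
Then $\one$ has exactly $s$ factorizations in $\bA(E,T)$, and their lengths are $\ell_1,\ldots,\ell_s$.
\end{proposition}

\begin{proof}
Every set of the form $\{\,e\in E:e_\nu\in U\,\}$ is a half-space.
Conversely, let $I$ be a nonempty half-space.
By convexity, replacing one coordinate of a point of $I$ by the same coordinate of another point of $I$ yields a point of $I$.
So $I=U_1\times\cdots\times U_s$ with $U_\nu\subseteq[1,\ell_\nu]$.
Suppose that two factors $U_\nu$ and $U_{\nu'}$ are proper subsets, and pick $k\in I$.
Changing the coordinate $\nu$, respectively $\nu'$, of $k$ gives points $i,j\notin I$ with $(i,k,j)\in T$.
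This contradicts the convexity of $E\setminus I$.
Hence at most one factor is proper.

The atoms dividing $\one$ therefore correspond to the slices $\{\,e\in E:e_\nu=u\,\}$.
Two slices belonging to different coordinates intersect.
So a partition of $E$ into slices consists of all $\ell_\nu$ slices belonging to a single coordinate $\nu$.
\end{proof}

\section{From betweenness monoids to eta quotients}\label{s:tie-in}

We now assemble the columns and rows.

\begin{proof}[Proof of Theorem \ref{t:embedding}]
We may assume that $p$ is odd and that $E=[1,n]$.
The triples $(i,k,j)$ and $(j,k,i)$ impose the same inequality, so we may also assume that $i<j$ for every $(i,k,j)\in T$.
Put $S=\{p,q\}$ and $B=\{3,6,\ldots,3n\}$.

\smallskip
\emph{Step 1: the rows.}
For $\tau=(i,k,j)\in T$ define $\lambda_\tau,\lambda_\tau'\in\Lambda_p$ by
\[
\lambda_\tau(b)=K_p(b-3i-1+A),\qquad\lambda'_\tau(b)=K_p(b-3i-1-A),
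\]
where $A$ is so large that Lemma \ref{l:row} applies.
Then $\lambda_\tau>\lambda'_\tau$ at $3i$ and $\lambda_\tau<\lambda'_\tau$ at $3j$.
Since $p\ge3$, we also have $0<\lambda_\tau+\lambda'_\tau<\frac14$ everywhere.

\smallskip
\emph{Step 2: the columns.}
We choose distinct integers $c_\tau$ for $\tau\in T$, and wires $w_1,\ldots,w_n\in\Lambda_q$ with terminals $C=\{\,c_\tau:\tau\in T\,\}$.
For $\tau=(i,k,j)$ write
\[
\omega_{\tau,l}\coloneqq\begin{cases}w_l(c_\tau)-1&\text{if }l\in\{i,k,j\},\\ w_l(c_\tau)&\text{otherwise.}\end{cases}
\]
We require that
\begin{equation}\label{e:targets}
\begin{aligned}
\lambda'_\tau(3i)&<-\omega_{\tau,i}<\lambda_\tau(3i),\\
\lambda_\tau(3j)&<-\omega_{\tau,j}<\lambda'_\tau(3j),\\
0&<-\omega_{\tau,k}<\min\{\lambda_\tau(3k),\lambda'_\tau(3k)\},\\
0&<\omega_{\tau,l}<\tfrac34\qquad\text{for }l\notin\{i,k,j\}.
\end{aligned}
\end{equation}
These conditions confine each value $w_l(c_\tau)$ to a nonempty open subinterval of $(0,1)$, and these intervals do not depend on the $c_\tau$.
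By Proposition \ref{p:wire}, applied to the prime $q$, they can be met as soon as the $c_\tau$ are far enough apart.

\smallskip
\emph{Step 3: the homomorphism.}
For $x\in\Z^E$ define $u_x\in\Lambda_S$ by
\[
u_x\coloneqq\sum_{l\in E}x_l\,\delta_{3l}\otimes w_l+\sum_{\tau=(i,k,j)\in T}\bigl(x_i\lambda_\tau+x_j\lambda'_\tau-x_i\delta_{3i}-x_k\delta_{3k}-x_j\delta_{3j}\bigr)\otimes\delta_{c_\tau}.
\]
This function vanishes off the columns $b\in B$ and the rows $c\in C$.
Away from the crossings $B\times C$, it equals $x_lw_l$ on the column $b=3l$, and $x_i\lambda_\tau+x_j\lambda'_\tau$ on the row $c=c_\tau$.
At a crossing,
\begin{equation}\label{e:crossing}
u_x(3l,c_\tau)=x_i\lambda_\tau(3l)+x_j\lambda'_\tau(3l)+x_l\,\omega_{\tau,l}.
\end{equation}
By \eqref{e:targets}, we have $u_x\ge0$ for all $x\in\bA(E,T)$; the inequality $x_k\le x_i+x_j$ is used for $l=k$.
Moreover, $v\coloneqq u_\one$ satisfies $0\le v<1$.
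The map $x\mapsto u_x$ is additive.
It is injective, because by Lemma \ref{l:basic}(3) a wire cannot vanish outside its terminals.

The functions $D_Su_x$ are all supported in one finite subset of $\Z^2$.
Translating the whole configuration, we may assume that this subset lies in $[0,\alpha]\times[0,\beta]$; we keep the same notation for the translated objects.
Put $N=p^\alpha q^\beta$, and let $\theta(x)$ be the eta quotient with order function $u_x$.
This defines an injective homomorphism $\theta\colon\bA(E,T)\to H_N$.
Let $f=\theta(\one)$.

\smallskip
\emph{Step 4: divisors in $H_S$.}
Let $u\in\Lambda_S$ satisfy $0\le u\le v$.
We show that $u=u_x$ for some $x\in\bA(E,T)\cap\{0,1\}^E$.
By Lemma \ref{l:lines},
\[
u=\sum_{l\in E}\delta_{3l}\otimes y_l+\sum_{\tau\in T}y'_\tau\otimes\delta_{c_\tau}.
\]
Here $0\le y_l\le w_l$ outside $C$, and $0\le y'_\tau\le\lambda_\tau+\lambda'_\tau$ outside $B$.
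The definition of a wire and Lemma \ref{l:row}(1) yield
\[
y_l\equiv_Cx_lw_l,\qquad y'_\tau\equiv_B\xi_\tau\lambda_\tau+\xi'_\tau\lambda'_\tau,\qquad\text{with }x_l,\xi_\tau,\xi'_\tau\in\{0,1\}.
\]
Fix $\tau=(i,k,j)$.
The equation
\begin{equation}\label{e:u}
u(3l,c_\tau)=\xi_\tau\lambda_\tau(3l)+\xi'_\tau\lambda'_\tau(3l)+x_l\,\omega_{\tau,l}
\end{equation}
holds modulo $\Z$.
If $l\in\{i,k,j\}$, both sides have absolute value less than $\frac14$.
Otherwise both sides are nonnegative and less than $1$.
So \eqref{e:u} holds exactly.
Subtracting it from \eqref{e:crossing} for $\one$, we obtain the same equation for $v-u\ge0$, with $1-\xi_\tau$, $1-\xi'_\tau$, $1-x_l$ in place of $\xi_\tau$, $\xi'_\tau$, $x_l$.

Take $l=i$.
Since $\lambda'_\tau(3i)+\omega_{\tau,i}<0$, the inequality $u\ge0$ shows that $x_i=1$ forces $\xi_\tau=1$.
Likewise, $v-u\ge0$ shows that $x_i=0$ forces $\xi_\tau=0$.
Thus $\xi_\tau=x_i$.
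Taking $l=j$, we get $\xi'_\tau=x_j$ in the same way.
Finally, take $l=k$.
Since $\omega_{\tau,k}<0$, the case $x_k=1$ and $x_i=x_j=0$ is impossible, and so $x_k\le x_i+x_j$.
Hence $x\in\bA(E,T)$ and $u=u_x$.
In particular, every divisor of $f$ that lies in $H_S$ belongs to the image of $\theta$.

\smallskip
\emph{Step 5: there are no other divisors.}
Suppose that $f$ has a divisor outside $H_S$, and take $g$ and $y\ne0$ as in Lemma \ref{l:newprimes}.
By Step 4 we have $v_g=u_x$ with $x\in\{0,1\}^E$.
So $v_g$ equals $0$ or $v$ at every point off the rows $c\in C$, and $y$ vanishes at all these points.
By Lemma \ref{l:lines}, write
\[
y=\sum_{l\in E}\delta_{3l}\otimes y_l+\sum_{\tau\in T}y'_\tau\otimes\delta_{c_\tau}.
\]
Each $y_l$ vanishes outside $C$, and is therefore integer-valued by Lemma \ref{l:basic}(3).
Each $y'_\tau$ satisfies $|y'_\tau|\le\frac23(\lambda_\tau+\lambda'_\tau)$ outside $B$, and is therefore integer-valued by Lemma \ref{l:row}(2).
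Hence $y$ is integer-valued.
But $|y|\le\frac23v<1$, so $y=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $(E,T)$ as in Proposition \ref{p:grid} and $\theta$ as in Theorem \ref{t:embedding}, and put $f=\theta(\one)$.
All divisors of $f$ lie in $\theta(\bA(E,T))\subseteq H_N$.
The statement about factorizations follows from Lemma \ref{l:transfer}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:system}]
By Lemma \ref{l:basic}(1), every nonunit of $H$ has weight at least $\frac12$.
Hence all sets of lengths are finite and nonempty.
The identity has set of lengths $\{0\}$, the atoms have $\{1\}$, and every other set of lengths is contained in $\N_{\ge2}$.
Conversely, let $L=\{\ell_1,\ldots,\ell_s\}\subseteq\N_{\ge2}$, and apply Theorem \ref{t:main} with two of the permitted primes.
The resulting $f$ has the same divisors in $H$ as in $H_\infty$, so its set of lengths in $H$ is $L$.
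For the last statement, take $L=\{2,2+d\}$ and $L=\{2a,2b\}$ with $a,b,d\in\N$.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item If $p$ and $q$ are both odd, then all divisors of our $f$ are modular forms of even weight and trivial character on $\Gamma_0(N)$.
To see this, let $X(Y,Z)$ be the generating polynomial of $D_Su_x$, and put $\kappa_p(Y)=p^2+1-p(Y+Y^{-1})$.
By construction, $X$ lies in the ideal of $\Z[Y^{\pm1},Z^{\pm1}]$ generated by $\kappa_p(Y)$ and $\kappa_q(Z)$.
Now $\kappa_p(p^{\pm1})=\kappa_p'(1)=0$ and $\kappa_p(1)=(p-1)^2$, and similarly for $q$.
It follows that $\sum_ddX_d=\sum_dX_d/d=0$, that $4$ divides $\sum_dX_d$, and that $\prod_dd^{X_d}$ is the square of a rational number.
These conditions imply the claim by \cite[Theorem 1.64]{Ono}.
Thus the answer to the question is the same if only eta quotients of even weight and trivial character are admitted.

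\item Our construction uses both primes, since it lets columns and rows interact at isolated points.
We do not know whether Theorem \ref{t:main} remains true with $N$ a power of a single prime.
\end{enumerate}
\end{remark}

\end{document}
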